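\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\pf}{{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\diam{\mathop{\rm diam}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\spr{\mathop{\rm spr}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Div{\mathop{\rm div}\nolimits}
\def\dvol{\mathop{\rm dvol}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{The size of the residues\\ in the Riemann--Hilbert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
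\maketitle

\begin{abstract}
Let $L$ be a local system of rank $r$ on the complement of $n$ points in $\CC$.
We determine, up to a factor polynomial in $r$ and $n$, how small the residues
of a Fuchsian system with monodromy $L$ can be, when apparent singularities are allowed.
The answer is given by the growth rate of the eigenvalues of the monodromy,
and it is uniform when the points collide.
As an application, we answer the quantitative Riemann--Hilbert problem of Yakovenko.
Monodromy matrices which are bounded by $R$, together with their inverses,
are realized in any configuration by a Fuchsian system with at most $4r^3n$ poles
and residues of total norm $O\bigl(r^9n^4(1+\log R)\bigr)$.
With fewer than $(r-1)(n-2)$ apparent singularities there is no uniform bound,
even for a fixed irreducible unitary monodromy.
\end{abstract}

\section{Introduction}

\subsection{Main result}

\subsubsection{Main theorem}

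Let $\Sigma\subset\CC$ be a set of $n\geq 1$ points,
and let $L$ be a local system of rank $r$ on $X:=\CC-\Sigma$.
Consider a Fuchsian system
\[
 y'=A(z)\,y,\qquad A(z)=\sum_{b\in Z}\frac{A_b}{z-b},
\]
where $Z\subset\CC$ is a finite set containing $\Sigma$,
and the $A_b$ are constant $r\times r$ matrices.
The system {\em realizes} $L$ if its sheaf of solutions on $\CC-Z$
is isomorphic to the restriction of $L$.
The points of $Z-\Sigma$ are then apparent singularities,
and we call them the {\em additional poles}.
The {\em residual norm} of the system is $\nu(A):=\sum_b\|A_b\|$,
where $\|\cdot\|$ is the operator norm.

We compare the residual norm with an invariant of the monodromy.
Put $d(z):=\dist(z,\Sigma)$, and measure the paths in $X$ by the quasi-hyperbolic length
$\ell(\gamma):=\int_\gamma|dz|/d(z)$.
For a closed path $\gamma$, let $\spr(L,\gamma)$ be the spectral radius
of the monodromy along $\gamma$.
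The {\em growth rate} of $L$ is
\[
 \tau(L):=\sup_{\gamma}\frac{\log\spr(L,\gamma)}{\ell(\gamma)},
\]
where $\gamma$ runs through the non-constant closed paths.
It is non-negative and finite (Lemma \ref{lem;cuts}).

\begin{thm}\label{thm;main}
There is an absolute constant $C$ such that the following holds
for any $\Sigma$ and $L$.
\begin{itemize}
\item
Any Fuchsian system realizing $L$ satisfies $\nu(A)\geq\tau(L)/6$.
\item
There is a Fuchsian system realizing $L$ such that
\[
 |Z|\leq 4r^3n,\qquad \nu(A)\leq C\,r^9n^3\bigl(1+\tau(L)\bigr).
\]
\end{itemize}
\end{thm}

We assume nothing on the mutual distances of the points of $\Sigma$
or on the local monodromies, and $L$ need not be semisimple.

\subsubsection{The quantitative Riemann--Hilbert problem}
\label{subsubsection;problem}

In connection with the zeros of Abelian integrals,
Yakovenko \cite{Y} asked for a quantitative form of the Riemann--Hilbert problem:
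can the residues be bounded in terms of the size of the monodromy matrices,
uniformly in the position of the singular points?
To speak of the matrices, one has to fix the loops.
We use straight cuts.
Let $\Sigma=\{a_1,\ldots,a_n\}$, and take pairwise disjoint closed rays
$\Gamma_j$ starting at $a_j$.
Matrices $M_1,\ldots,M_n\in GL(r,\CC)$ determine a local system
$L(M_1,\ldots,M_n)$ on $X$.
It is trivialized outside the rays, and $M_j$ is the transition matrix
when $\Gamma_j$ is crossed counterclockwise around $a_j$.

The question can be read with or without additional poles,
and the two answers are different.

\begin{thm}\label{thm;RH}\mbox{}
\begin{itemize}
\item
Assume $\|M_j^{\pm1}\|\leq R$ for all $j$.
Then, for any points $a_j$ and rays $\Gamma_j$,
the local system $L(M_1,\ldots,M_n)$ is realized by a Fuchsian system with
\[
 |Z|\leq 4r^3n,\qquad \nu(A)\leq C\,r^9n^4(1+\log R).
\]
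Here $C$ is an absolute constant.
\item
Let $r\geq2$ and $n\geq3$.
For $0<t<1$, take the points $0,t^{n-2},\ldots,t,1$ and the downward vertical rays.
There is an irreducible tuple of unitary matrices $M_1,\ldots,M_n$,
independent of $t$, with the following property.
The infimum of $\nu(A)$, over the Fuchsian systems which realize $L(M_1,\ldots,M_n)$
with fewer than $(r-1)(n-2)$ additional poles, tends to $\infty$ when $t\to0$.
\end{itemize}
\end{thm}

Thus the additional poles cannot be avoided,
and for fixed $r$ their number has the right order in $n$.
The dependence on $R$ is optimal as well,
since $M_j=R\cdot I$ forces $\nu(A)\geq (2\pi)^{-1}n\log R$.
We do not claim that the other exponents are optimal.

\subsubsection{Some remarks}

The existence of a Fuchsian system is classical.
One additional pole always suffices, by the work of Plemelj.
Bolibruch showed that it may be necessary,
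and Bolibruch and Kostov showed that it is unnecessary for irreducible monodromy
(see \cite{AB}).
For scalar equations, the number of apparent singularities was estimated by Ohtsuki \cite{O}.
These theorems give no bound for the coefficients.

The closest quantitative results known to us are the following.
Novikov and Yakovenko \cite{NY} start from a system whose residues are already bounded,
and realize a part of its monodromy with computable bounds,
by a matrix factorization on an annulus free of poles.
Binyamini, Novikov and Yakovenko \cite{BNY} bound the coefficients of scalar equations
uniformly under collisions, for algebraic isomonodromic families defined over $\QQ$,
in terms of the complexity of the family.
For second order equations with prescribed singular points and exponents,
the properness of the monodromy map is proved by Tan \cite{Ta}.
We do not know an earlier bound which depends only on the monodromy
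and is uniform in the configuration.
As for the second claim of Theorem \ref{thm;RH},
the case of $r=2$, $n=3$ and fixed generic exponents
can be read from the asymptotic formulas of Jimbo \cite{J}.

Several tools of the proof are known.
The definition of $\tau(L)$ is modelled on Thurston's stretch \cite{Th}.
Lemma \ref{lem;reference} adapts the extremal norm of Rota and Strang \cite{RS},
in the spirit of the theorem of Berger and Wang \cite{BW}.
The rescaling of a triangular form in Lemma \ref{lem;log}
is used for the model metrics near a divisor in the theory of harmonic bundles;
see Mochizuki \cite[\S2.3--2.4]{M}, and also Jost and Zuo \cite{JZ}.
The bound for the splitting type in Lemma \ref{lem;cyclic}
is the standard one (see \cite{AB}).

\subsection{The outline of the paper}

\subsubsection{Sections \ref{section;preliminary} and \ref{section;metrics}}

Section \ref{section;preliminary} contains four elementary estimates
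and the first claim of Theorem \ref{thm;main}.
In Section \ref{section;metrics} we deal with the main difficulty.
When points collide, $X$ contains arbitrarily long annuli,
and an error committed at each scale would add up without bound.
We put metrics without curvature on these annuli.
The errors are then confined to a region covered by $O(n)$ Whitney squares.

\subsubsection{Sections \ref{section;scalar} and \ref{section;system}}

In Section \ref{section;scalar} we use these metrics to bound
the mean oscillation of the logarithmic norms of the Wronskians of a cyclic section.
It gives a scalar equation with bounded coefficients.
Its apparent singularities are the zeros of the top Wronskian,
and we never have to locate them.
In Section \ref{section;system} we turn the scalar equation into a Fuchsian system
by a random diagonal gauge transformation.

\subsubsection{Section \ref{section;application}}

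We prove Theorem \ref{thm;RH}.
The proof of its second claim is independent of the other sections.

\section{Preliminary}\label{section;preliminary}

\subsection{Notation}

The letters $C$ and $c$ denote positive absolute constants,
which may change from line to line.
A constant which may depend on other data is denoted by $C_1$.
The open disc with center $z$ and radius $\rho$ is $D(z,\rho)$.
We write $\Delta$ for the Laplacian and $\dvol$ for the Lebesgue measure.
All paths are Lipschitz.

For two hermitian metrics $h$ and $h'$ on a vector space, we put
\[
 \dist(h,h'):=\max_{v\neq0}\bigl|\log|v|_h-\log|v|_{h'}\bigr|.
\]
The distance of the induced metrics on the $k$-th exterior power
is at most $k\cdot\dist(h,h')$.

A hermitian metric on a holomorphic bundle is called {\em curvature free}
if it locally has a holomorphic orthonormal frame.
In that case $\log|F|$ is subharmonic
for any non-zero holomorphic section $F$ of an exterior power.
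A metric on a flat bundle is called {\em parallel} if the connection preserves it.
A parallel metric is curvature free.

\subsection{A logarithm of small norm}

\begin{lem}\label{lem;log}
Let $M$ be an automorphism of an $r$-dimensional vector space.
There is an endomorphism $B$ with $\exp(2\pi\sqrt{-1}B)=M$,
whose eigenvalues have real parts in $(-1,1)$, with the following property.
Let $h$ be any hermitian metric and let $T\geq1+\log r$ satisfy $\|M^{\pm1}\|_h\leq e^T$.
Then there is a hermitian metric $h'$ such that
\[
 \dist(h,h')\leq CrT,\qquad \|B\|_{h'}\leq CT.
\]
\end{lem}
\pf
Take a ray from the origin making an angle at least $\pi/r$ with every eigenvalue.
Take a branch of $\log$ outside the ray with imaginary part in $(-2\pi,2\pi)$,
and put $B:=(2\pi\sqrt{-1})^{-1}\log M$.
This choice does not depend on $h$.

Let $h$ and $T$ be given.
The eigenvalues have distance at least $\eta:=e^{-T}/r$ from the ray.
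Take an $h$-orthonormal basis $(e_i)$ in which $M$ is upper triangular,
and let $M_0$ be the diagonal part.
Put $\epsilon:=e^{-2T}/(4r^3)$,
and let $h'$ be the metric for which $(\epsilon^ie_i)$ is orthonormal.
Then $\dist(h,h')\leq r\log(1/\epsilon)\leq CrT$, and
$\|M-M_0\|_{h'}\leq r\epsilon e^T=\eta/(4r)$.

Consider the union of the discs of radius $\eta/2$ around the eigenvalues.
Its boundary has length at most $\pi r\eta$.
On the boundary we have $|\log\zeta|\leq CT$,
$\|(\zeta-M_0)^{-1}\|_{h'}\leq2/\eta$ and $\|(\zeta-M)^{-1}\|_{h'}\leq4/\eta$.
Hence the two resolvents differ by at most $2/(r\eta)$.
Cauchy's formula gives $\|\log M-\log M_0\|_{h'}\leq CT$,
and clearly $\|\log M_0\|_{h'}\leq CT$.
\hfill\qed

\subsection{The growth rate}

\subsubsection{An upper bound by the monodromy matrices}

\begin{lem}\label{lem;cuts}
If $L=L(M_1,\ldots,M_n)$ and $\|M_j^{\pm1}\|\leq R$, then $\tau(L)\leq4n\log R$.
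\end{lem}
\pf
A path of Euclidean length $s$ starting at $z$ has $\ell\geq\log(1+s/d(z))$.
So it stays in $D(z,d(z))$ if $\ell\leq1/2$.
In particular a closed path with $\ell\leq 1/2$ is contractible.
Any other closed path $\gamma$ can be cut into at most $4\ell(\gamma)$ arcs with $\ell\leq1/2$,
and each arc is homotopic to its chord.
After a small perturbation, each chord crosses each ray at most once.
Hence the monodromy is a product of at most $4n\ell(\gamma)$ matrices $M_j^{\pm1}$.
\hfill\qed

\subsubsection{An upper bound by the residual norm}

The next lemma is the first claim of Theorem \ref{thm;main}.

\begin{lem}\label{lem;lower}
If $y'=Ay$ realizes $L$, then $\tau(L)\leq6\nu(A)$.
\end{lem}
\pf
Let $\gamma$ be a closed path.
For $w\in D(0,1/2)$, put $\gamma_w:=\gamma+w\cdot d(\gamma)$.
It is freely homotopic to $\gamma$ in $X$, and $|\gamma_w'|\leq\frac32|\gamma'|$.
For almost every $w$, it avoids $Z$.
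For $x\in\CC$ and $\rho>0$, the mean of $|x+w\rho|^{-1}$ over $w$ is at most $4/\rho$.
Thus the mean of $\int_{\gamma_w}\|A\|\,|dz|$ is at most $6\nu(A)\ell(\gamma)$.
By Gronwall's inequality, almost all of these integrals are at least $\log\spr(L,\gamma)$.
\hfill\qed

\subsubsection{The reference metrics}

\begin{lem}\label{lem;reference}
Let $V$ be a local system of rank $r$ on $X$, and put $T:=1+\tau(V)+\log r$.
There are hermitian metrics $g_z$ on the fibers $V_z$ such that
the parallel transport along any path $\gamma$ has norm at most
$\exp\bigl(2T(1+\ell(\gamma))\bigr)$.
\end{lem}
No continuity in $z$ is claimed, and none will be needed.

\vspace{.1in}
\pf
Put $\tau:=\tau(V)$.
Fix a point $o\in X$ and a norm on $V_o$, and let $\varrho$ be the monodromy representation.
We first show the following for the loops $\gamma$ at $o$,
where $C_1$ may depend on $\Sigma$ and $V$:
\begin{equation}\label{eq;growth}
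 \|\varrho(\gamma)\|\leq C_1e^{(2\tau+1)\ell(\gamma)}.
\end{equation}
Write $\varrho$ in block triangular form with irreducible diagonal blocks $\varrho_i$.
By Burnside's theorem, there are finitely many loops $\beta$
such that the $\varrho_i(\beta)$ span the full matrix algebra. Therefore
\begin{equation}\label{eq;block}
 \|\varrho_i(\gamma)\|\leq C_1\max_\beta\bigl|\tr\varrho_i(\gamma\beta)\bigr|
 \leq C_1e^{\tau\ell(\gamma)}.
\end{equation}

Let $K\ni o$ be a large closed disc with small open discs around the points of $\Sigma$ removed.
The radial projections to the boundary circles retract $X$ onto $K$,
and they multiply $\ell$ by at most $2$.
So $\gamma$ is homotopic to a loop in $K$ which consists of
$m\leq2\ell(\gamma)+1$ arcs with $\ell\leq1$.
Join their end points to $o$ by paths of bounded length in $K$.
Then $\varrho(\gamma)$ is a product of $m$ matrices taken from a fixed finite set.
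By (\ref{eq;block}), the diagonal blocks of a product of $m'$ consecutive factors
are bounded by $C_1e^{\tau m'}$.
Each block of $\varrho(\gamma)$ is a sum of at most $(m+2)^r$ terms.
Each term is a product of at most $r$ such diagonal blocks, of total length at most $m$,
and at most $r-1$ off-diagonal blocks of single factors.
Hence $\|\varrho(\gamma)\|\leq C_1(m+2)^re^{\tau m}$, which implies (\ref{eq;growth}).

For $v\in V_z$, put
$N_z(v):=\sup_\gamma e^{-(2\tau+1)\ell(\gamma)}\|\gamma_*v\|$,
where $\gamma$ runs through the paths from $z$ to $o$.
It is a norm, by (\ref{eq;growth}).
For these norms, the transport along any path $\gamma$
has norm at most $e^{(2\tau+1)\ell(\gamma)}$.
By John's theorem, there is a hermitian metric $g_z$ with
$N_z\leq|\cdot|_{g_z}\leq\sqrt r\,N_z$.
\hfill\qed

\subsection{A local estimate for the coefficients of an equation}

Let $s:D(0,1)\to\CC^r$ be holomorphic, and put
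$F_j:=s\wedge s'\wedge\cdots\wedge s^{(j-1)}$.
Assume that $F_r$ has no zero.
Then there are unique holomorphic functions $p_k$ such that
$s^{(r)}+p_1s^{(r-1)}+\cdots+p_rs=0$.

\begin{lem}\label{lem;local}
Let $K\geq1$. Assume that there are real numbers $c_j$ such that
\[
 \int_{D(0,1)}\bigl|\log|F_j|-c_j\bigr|\dvol\leq K\qquad(j=1,\ldots,r).
\]
Then $|p_k(0)|\leq(Cr^2K)^k$ for $k=1,\ldots,r$.
\end{lem}
\pf
The function $u_j:=\log|F_j|-c_j$ is smooth and subharmonic.
Let $\mu_j$ be the restriction of $(2\pi)^{-1}\Delta u_j$ to $D(0,3/4)$.
Testing against a cut-off function, we see that its mass is at most $CK$.
The difference $u_j(z)-\int\log|z-\zeta|\,d\mu_j(\zeta)$ is harmonic on $D(0,3/4)$,
and its $L^1$-norm is at most $CK$.
So its gradient is at most $CK$ on $D(0,1/2)$.
Since $\log|z-\zeta|-\log|z_0-\zeta|\leq|z-z_0|/|z_0-\zeta|$,
we obtain, for $z,z_0\in D(0,1/2)$,
\begin{equation}\label{eq;onesided}
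 u_j(z)-u_j(z_0)\leq G(z_0)\,|z-z_0|,
 \qquad
 G(z_0):=4+CK+\sum_{i=1}^r\int\frac{d\mu_i(\zeta)}{|z_0-\zeta|}.
\end{equation}
The integral of $G$ over $D(0,1/4)$ is at most $CrK$.

Fix $z_0\in D(0,1/4)$, and write $G=G(z_0)$.
Take an orthonormal basis of $\CC^r$ whose first $j$ vectors span the same space as
$s(z_0),\ldots,s^{(j-1)}(z_0)$, for each $j$.
Let $W_j$ be the Wronskian of the first $j$ coordinates of $s$, and put $W_0:=1$.
Then $|W_j|\leq|F_j|$, with equality at $z_0$.
By (\ref{eq;onesided}), we have $|W_j/W_j(z_0)|\leq e$ on $D(z_0,1/G)$.
By the Schwarz lemma, $|W_j/W_j(z_0)-1|\leq1/2$ on $D(z_0,1/(8G))$.
Use the coordinate $x:=16G(z-z_0)$, and put $\partial:=d/dx$.
Cauchy's estimate gives $|\partial\log W_j|\leq1$ for $|x|<1$.

In this coordinate, the monic operator which annihilates $s$ has the Frobenius factorization
\[
 (\partial-q_r)\cdots(\partial-q_1),\qquad q_j:=\partial\log(W_j/W_{j-1}).
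\]
The Taylor series of $q_j$ is majorized by that of $2/(1-x)$.
Hence the coefficient of $\partial^{r-k}$ at $x=0$ is bounded by the same coefficient of
\[
 \Bigl(\partial+\frac{2}{1-x}\Bigr)^r=(1-x)^2\circ\partial^r\circ(1-x)^{-2},
\]
which is $\binom rk(k+1)!\leq(2r)^k$.
Going back to $z$, we get $|p_k(z_0)|^{1/k}\leq32\,r\,G(z_0)$.
The function $|p_k|^{1/k}$ is subharmonic,
so the claim follows by taking the mean over $z_0\in D(0,1/4)$.
\hfill\qed

\section{Control of the metrics when the points collide}\label{section;metrics}

\subsection{Statement}

In this section and the next we assume $n\geq2$.
Let $V$ be the dual of $L$, and let $(E,\nabla)$ be the flat bundle $V\otimes\OO_X$.
Reversing the paths, we see that $\tau(V)=\tau(L)$.
We put
\[
 T:=1+\tau(L)+\log r,
\]
and we fix metrics $g_z$ on $V_z$ as in Lemma \ref{lem;reference}.

\begin{prop}\label{prop;metrics}
There are an extension $\Ebar$ of $E$ to a holomorphic bundle on $\PP^1$,
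a smooth partition of unity $(\chi_i)$ on $\PP^1$ with at most $Cn$ members,
and curvature free metrics $h_i$ of $\Ebar$ near $\supp\chi_i$,
with the following properties.
\begin{enumerate}
\item[{\rm(a)}]
The connection $\nabla$ has logarithmic poles on $\Ebar$ at $\Sigma\cup\{\infty\}$.
The eigenvalues of its residues have real parts in $(-1,1)$.
\item[{\rm(b)}]
Each $\chi_i$ is locally constant near $\Sigma\cup\{\infty\}$, and
\[
 \int_\CC|\Delta\chi_i|\dvol\leq C,\qquad
 \sup_{z\in\CC}\int_\CC\frac{|d\chi_i(\zeta)|}{|z-\zeta|}\dvol(\zeta)\leq C.
\]
\item[{\rm(c)}]
For any $z_0\in X$, there is a parallel metric $h_0$ on $D:=D(z_0,d(z_0)/2)$
such that $\dist(h_i,h_0)\leq CrT$ on $D\cap\supp\chi_i$ for every $i$.
\end{enumerate}
\end{prop}

\subsection{The decomposition}

\subsubsection{The annuli}

For a non-empty subset $S\subset\Sigma$, put
$\alpha_S:=\diam S$ and $\beta_S:=\dist(S,\Sigma-S)$, with $\beta_\Sigma:=\infty$.
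We call $S$ a {\em cluster} if $\beta_S\geq100\,\alpha_S$.
The single points and $\Sigma$ are clusters.
Two clusters $S$ and $S'$ are disjoint or nested.
Otherwise we would have
$\alpha_S\geq\beta_{S'}\geq100\,\alpha_{S'}\geq100\,\beta_S\geq10^4\alpha_S$ with $\alpha_S>0$.
Hence there are at most $2n-1$ clusters.

For each cluster, choose $a_S\in S$ and put
\[
 N_S:=\bigl\{z\in X\bigm|4\alpha_S\leq|z-a_S|\leq\beta_S/4\bigr\},
 \qquad
 N_S':=\bigl\{z\in X\bigm|8\alpha_S<|z-a_S|<\beta_S/8\bigr\}.
\]
On $N_S$ we have $\frac34|z-a_S|\leq d(z)\leq|z-a_S|$.
The sets $N_S$ are pairwise disjoint.
Indeed, if $S\cap S'=\emptyset$, then $|a_S-a_{S'}|\geq\max(\beta_S,\beta_{S'})$.
If $S\subsetneq S'$, then $\beta_S\leq\alpha_{S'}$,
so that $|z-a_{S'}|\leq\frac54\alpha_{S'}$ on $N_S$.

\subsubsection{The complement of the annuli}

Put $\Theta:=X-\bigcup_SN_S'$.
We use the Whitney decomposition of $X$ (\cite[Chapter VI, \S1]{S}).
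It consists of squares $Q$ with disjoint interiors,
slightly larger concentric squares $Q^*$ on which $c\diam Q\leq d\leq C\diam Q$,
and a smooth partition of unity $(\varphi_Q)$ on $X$ with $\supp\varphi_Q\subset Q^*$.
The derivatives of $\varphi_Q$ of order $m\leq 2$ are bounded by $C(\diam Q)^{-m}$.

\begin{lem}\label{lem;count}
At most $Cn$ of the squares $Q^*$ meet $\Theta$.
\end{lem}
\pf
We compare $|dz|/d(z)$ with the Poincar\'e metric, as in \cite{BP}.
Let $z\in Q^*\cap\Theta$, and let $a\in\Sigma$ be a nearest point to $z$.
There is a point $a'\in\Sigma$ such that
\[
 d(z)/100\leq|a-a'|\leq100\,d(z).
\]
Otherwise $S:=\Sigma\cap D(a,d(z)/100)$ would satisfy
$\alpha_S\leq d(z)/50$ and $\beta_S\geq99\,d(z)$.
It would be a cluster with $z\in N_S'$.

The function $(\zeta-a)/(a'-a)$ is bounded by $C$ for $\zeta\in Q$.
The density of the Poincar\'e metric of $\CC-\{0,1\}$ is bounded below on bounded sets.
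Since $X\subset\CC-\{a,a'\}$, the density of the Poincar\'e metric of $X$
is at least $c/\diam Q$ on $Q$.
So $Q$ has hyperbolic area at least $c$.
The total area of $X$ is $2\pi(n-1)$.
\hfill\qed

\subsection{On the annuli}

\begin{lem}\label{lem;annulus}
For each cluster $S$, there is a curvature free metric $h_S$ of $E$ on $N_S$
with the following properties.
\begin{itemize}
\item
For $h_S$, the transport along a path $\gamma$ in $N_S$ has norm at most
$\exp\bigl(CrT\ell(\gamma)\bigr)$.
\item
We have $\dist(h_S,g_z)\leq CrT$ at every point $z\in N_S\cap\Theta$.
\item
Assume that $S$ is a single point or $S=\Sigma$.
Then $h_S$ has a holomorphic orthonormal frame on $N_S$,
in which $\nabla=d-B\,dz/(z-a_S)$.
Here $B$ is a constant matrix whose eigenvalues have real parts in $(-1,1)$.
\end{itemize}
\end{lem}
\pf
Take a point $z_1$ on a boundary circle of $N_S$, and put $w:=(z-a_S)/(z_1-a_S)$.
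Let $M$ be the monodromy on $V_{z_1}$ along this circle,
and let $B$ be its logarithm given by Lemma \ref{lem;log}.
The sections $w^{-B}v$ $(v\in V_{z_1})$ are single valued.
They trivialize $E$ on $N_S$, and $\nabla=d-B\,dw/w$ in this trivialization.
We use it to identify all the fibers.
The monodromy along the circle through any point $z\in N_S$ is then $M$.
The circle has $\ell\leq C$, so that $\|M^{\pm1}\|_{g_z}\leq e^{CT}$.
Lemma \ref{lem;log} gives a metric $h^{(1)}$ with
\[
 \dist(h^{(1)},g_{z_1})\leq CrT,\qquad \|B\|_{h^{(1)}}\leq CT.
\]
If $S$ is a single point or $S=\Sigma$, let $h_S$ be the constant metric $h^{(1)}$.

Otherwise, let $z_2$ be the point of the other boundary circle
at which $w=e^{x_2}$ for a real number $x_2$.
We have $|x_2|\geq\log(100/16)>1$.
Lemma \ref{lem;log} gives a metric $h^{(2)}$ with
$\dist(h^{(2)},g_{z_2})\leq CrT$ and $\|B\|_{h^{(2)}}\leq CT$, for the same $B$.
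The radial transport from $z_1$ to $z_2$ is $\Pi:=e^{x_2B}$.
By Lemma \ref{lem;reference}, $\dist(\Pi^*h^{(2)},h^{(1)})\leq CrT+CT|x_2|$.
The bound for $B$ gives $\dist(\Pi^*h^{(1)},h^{(1)})\leq CT|x_2|$.
Therefore
\begin{equation}\label{eq;ends}
 \dist(h^{(1)},h^{(2)})\leq CrT|x_2|.
\end{equation}
Take a basis $(e_i)$ which is orthonormal for $h^{(1)}$ and orthogonal for $h^{(2)}$,
and write $|e_i|_{h^{(2)}}=e^{\kappa_ix_2}$.
Then $|\kappa_i|\leq CrT$ by (\ref{eq;ends}).
Let $h_S$ be the metric for which the $e_i$ are orthogonal and $|e_i|=|w|^{\kappa_i}$.
It is curvature free, because $(w^{-\kappa_i}e_i)$ is a local orthonormal frame.
Let $\kappa$ be the diagonal matrix with entries $\kappa_i$.
The norm of $e^{\zeta\kappa}Be^{-\zeta\kappa}$ depends only on the real part $x$ of $\zeta$,
and it equals $\|B\|_{h_S}$ on the circle $|w|=e^x$.
By the three lines theorem, $\|B\|_{h_S}\leq CT$ on the whole of $N_S$.

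In all cases, a non-zero flat section $v$ satisfies
\[
 \bigl|d\log|v|_{h_S}\bigr|\leq CrT\,|dw/w|\leq CrT\,|dz|/d(z).
\]
This is the first property.
A point of $N_S\cap\Theta$ is joined to $z_1$ or $z_2$ by a path in $N_S$ with $\ell\leq C$.
So the second property follows from the first one and Lemma \ref{lem;reference}.
The third one holds by the construction.
\hfill\qed

\subsection{The end of the proof of Proposition \ref{prop;metrics}}

We extend $E$ to $\Ebar$ by the frames in the last claim of Lemma \ref{lem;annulus}.
Then (a) holds, and the metrics $h_S$ extend to curvature free metrics at the punctures.

Take radial functions $0\leq\chi_S\leq1$ which are equal to $1$ on $N_S'$,
and vanish outside $N_S$ and near its boundary circles.
We can assume that their derivatives of order $m\leq2$ are bounded by $C|z-a_S|^{-m}$.
They extend smoothly to $\PP^1$.
Put $\chi_Q:=\varphi_Q\cdot(1-\sum_S\chi_S)$.
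Its support lies in $Q^*\cap\Theta$.
By Lemma \ref{lem;count}, the $\chi_S$ and the non-zero $\chi_Q$
form a partition of unity with at most $Cn$ members.
Let $h_Q$ be the parallel metric near $Q^*$ which equals $g_z$ at the center of $Q$.
Then $\dist(h_Q,g_z)\leq CT$ for all $z\in Q^*$.

The support of each $d\chi_i$ consists of at most two pieces.
Each piece lies in a disc of some radius $\rho$,
and we have $|d\chi_i|\leq C/\rho$ and $|\Delta\chi_i|\leq C/\rho^2$ on it.
This gives (b).

Let us check (c). Any segment in $D$ has $\ell\leq2$.
If $D\cap\Theta=\emptyset$, then $D$ lies in one $N_S'$, and only $\supp\chi_S$ meets $D$.
We let $h_0$ be the parallel metric which equals $h_S$ at $z_0$,
and use the first claim of Lemma \ref{lem;annulus}.

If $D\cap\Theta\neq\emptyset$, we let $h_0$ be the parallel metric which equals $g_{z_0}$ at $z_0$.
Then $\dist(h_0,g_z)\leq CT$ for $z\in D$, which settles the case of the metrics $h_Q$.
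Let $z\in D\cap N_S$.
Follow a segment from $z$ towards a point of $D\cap\Theta$, until it first meets $\Theta$.
This part of the segment stays in $N_S$.
The first two claims of Lemma \ref{lem;annulus} now give $\dist(h_S,h_0)\leq CrT$ at $z$.
\hfill\qed

\section{The existence of a bounded scalar equation}\label{section;scalar}

\subsection{Statement}

\begin{thm}\label{thm;scalar}
There are a set $P\subset\CC$ with $\Sigma\subset P$ and $|P|\leq4r^2n$,
and an equation
\begin{equation}\label{eq;scalar}
 y^{(r)}+p_1y^{(r-1)}+\cdots+p_ry=0
\end{equation}
with rational coefficients, whose sheaf of solutions on $\CC-P$ is isomorphic to $L$,
such that
\begin{equation}\label{eq;bound}
 |p_k(z)|\leq\Bigl(\frac{\Lambda}{\dist(z,P)}\Bigr)^k,
 \qquad \Lambda:=Cr^4nT.
\end{equation}
\end{thm}

\subsection{A cyclic section}

For a meromorphic section $s$ of $\Ebar$, put $s^{(j)}:=\nabla_{d/dz}^js$ and
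$F_k:=s\wedge s'\wedge\cdots\wedge s^{(k-1)}$.

\begin{lem}\label{lem;cyclic}
There is a meromorphic section $s$ of $\Ebar$, holomorphic on $\CC$,
such that $F_r$ is not identically zero and the following holds.
\begin{itemize}
\item
The polar divisor of each $F_k$ has degree at most $2r^2n$.
\item
The union $P$ of $\Sigma$ and the zeros of $F_r$ in $X$ has at most $4r^2n$ points.
\end{itemize}
\end{lem}
\pf
Write $\Ebar=\bigoplus_{j=1}^r\OO(d_j)$ with $d_1\geq\cdots\geq d_r$.
By the residue formula and (a), the slope of any quotient bundle
to which $\nabla$ descends lies in $[-n-1,n+1]$.
The sheaf of logarithmic one-forms has degree $n-1$.
Hence, if $d_i-d_{i+1}>n-1$, the second fundamental form of
$\bigoplus_{j\leq i}\OO(d_j)$ vanishes, and $\nabla$ preserves this subbundle.
Let $i$ be the last such index, or $i=0$ if there is none.
Then $d_{i+1}\geq-n-1$, and so $d_r\geq-n-1-(r-1)(n-1)$.

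Put $m:=rn+1$.
All the summands of $\Ebar(m\cdot\infty)$ have degree at least $r-1$.
Hence we can prescribe the $(r-1)$-jet of a global section $s$ at a point of $X$,
and we can arrange that $F_r\neq0$ there.

The pole of $F_k$ has order at most $k(k-1)/2$ at each point of $\Sigma$,
and at most $km$ at $\infty$.
The total is at most $nr(r-1)/2+r(rn+1)\leq2r^2n$.
Since $\deg\Ebar\leq r(n+1)$ and $n\geq2$, we also obtain
\[
 |P|\leq n+r(n+1)+nr(r-1)/2+r(rn+1)\leq4r^2n.
\]
\hfill\qed

\subsection{The estimate of the mean oscillation}

Fix $s$ as above, and fix $k$.
With the data of Proposition \ref{prop;metrics}, put
\[
 v_i:=\log|F_k|_{h_i},\qquad v:=\sum_i\chi_iv_i.
\]
The function $v$ is integrable on $\PP^1$.
By (c), we have almost everywhere on $\supp\chi_i$
\begin{equation}\label{eq;compare}
 |v_i-v|\leq Cr^2T.
\end{equation}

\begin{lem}\label{lem;oscillation}
For any disc $D\subset\CC$, there is a real number $c_D$
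such that the mean of $|v-c_D|$ over $D$ is at most $Cr^2nT$.
\end{lem}
\pf
We identify one-forms and vector fields on $\CC$.
As distributions,
\[
 \Delta(\chi_iv_i)=\chi_i\Delta v_i+2\Div(v_i\,d\chi_i)-v_i\Delta\chi_i.
\]
Since $\sum_i\chi_i=1$, we obtain
\begin{equation}\label{eq;laplacian}
 \Delta v=\mu-f+2\Div\xi,
\end{equation}
where
\[
 \mu:=\sum_i\chi_i\Delta v_i,\qquad
 f:=\sum_i(v_i-v)\Delta\chi_i,\qquad
 \xi:=\sum_i(v_i-v)\,d\chi_i.
\]
Both $f$ and $\xi$ have compact support in $\CC$,
and we regard (\ref{eq;laplacian}) as an equality of currents of degree two on $\PP^1$.
Put $K:=r^2nT$. From (\ref{eq;compare}) and (b), we get
\[
 \int_\CC|f|\dvol\leq CK,\qquad
 \sup_z\int_\CC\frac{|\xi(\zeta)|}{|z-\zeta|}\dvol(\zeta)\leq CK.
\]
Since the $h_i$ are curvature free, $\mu$ is a measure,
and its negative part comes only from the poles of $F_k$.
That part has mass at most $4\pi r^2n$, by Lemma \ref{lem;cyclic}.
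Integrating (\ref{eq;laplacian}) over $\PP^1$, we see that
$\mu_0:=\mu-f\dvol$ has total mass zero.
Therefore the total variation of $\mu_0$ is at most $CK$.

Put
\[
 v^{\flat}(z):=\frac1\pi\int_\CC
 \frac{\langle\xi(\zeta),z-\zeta\rangle}{|z-\zeta|^2}\dvol(\zeta).
\]
Then $|v^\flat|\leq CK$, and $\Delta v^\flat=2\Div\xi$ on $\PP^1$.
So $v^\sharp:=v-v^\flat$ is the potential of $\mu_0$ on $\PP^1$, up to a constant.
On $\CC$, it follows that
\[
 |dv^\sharp(z)|\leq\frac1{2\pi}\int_\CC\frac{d|\mu_0|(\zeta)}{|z-\zeta|}.
\]
If $D$ has radius $\rho$, the integral of $|dv^\sharp|$ over $D$ is thus at most $CK\rho$.
By the Poincar\'e inequality, the mean oscillation of $v^\sharp$ on $D$ is at most $CK$.
\hfill\qed

\subsection{The end of the proof of Theorem \ref{thm;scalar}}

Let $s$ and $P$ be as in Lemma \ref{lem;cyclic}.
The relation $s^{(r)}+p_1s^{(r-1)}+\cdots+p_rs=0$ defines rational functions $p_k$,
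which are holomorphic on $\CC-P$.
The pairing with $s$ sends the local sections of $L$ to solutions of (\ref{eq;scalar}).
Since $F_r\neq0$ on $\CC-P$, it is an isomorphism of local systems there.

Let $z_0\in\CC-P$, and put $D:=D\bigl(z_0,\dist(z_0,P)/2\bigr)$.
Take the parallel metric $h_0$ given by (c), and a flat orthonormal frame for it.
Then $s$ is a holomorphic map $D\to\CC^r$.
By (c), the function $\log|F_k|_{h_0}$ differs from the corresponding $v$
by at most $Cr^2T$ on $D$.
Identify $D$ with the unit disc by an affine map.
It multiplies each $F_k$ by a constant.
By Lemma \ref{lem;oscillation}, the assumption of Lemma \ref{lem;local}
holds with $K=Cr^2nT$.
We obtain (\ref{eq;bound}) at $z_0$.
\hfill\qed

\section{The existence of a bounded Fuchsian system}\label{section;system}

\subsection{Statement}

\begin{prop}\label{prop;system}
Let $P\subset\CC$ consist of $N\geq2$ points, and put $\delta(z):=\dist(z,P)$.
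Assume that the rational coefficients of {\rm(\ref{eq;scalar})} satisfy
$|p_k|\leq(\Lambda/\delta)^k$ for some $\Lambda\geq1$.
Then the local system of its solutions is realized by a Fuchsian system
with at most $rN$ poles in $\CC$ and $\nu(A)\leq C\Lambda N(N+r)$.
\end{prop}

\subsection{A random logarithmic form}

Let $c_a$ $(a\in P)$ be independent complex Gaussian variables
with density $\pi^{-1}e^{-|\zeta|^2}$.
We denote the expectation by $\EE$.
We have $\EE|c_a|\leq1$ and $\EE|c_a|^{-1}=\sqrt\pi$. Put
\[
 \omega(z):=\sum_{a\in P}\frac{c_a}{z-a}.
\]
For $z\notin P$, the value $\omega(z)$ is Gaussian with variance at least $\delta(z)^{-2}$. Hence
\begin{equation}\label{eq;inverse}
 \EE\,|\omega(z)|^{-1}\leq\sqrt\pi\,\delta(z).
\end{equation}
The numerator of $\omega$ ranges over all polynomials of degree less than $N$.
So, almost surely, all $c_a$ and their sum are non-zero,
and $\omega$ has $N-1$ simple zeros in $\CC-P$.

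\begin{lem}\label{lem;zeros}
We have
\[
 \EE\sum_{\omega(b)=0}\frac1{\delta(b)^2|\omega'(b)|}\leq CN^2.
\]
\end{lem}
\pf
Fix $a\in P$, and let $\Omega_a$ be the set of points $z\neq a$ with $|z-a|=\delta(z)$.
Write
\[
 (z-a)\,\omega(z)=c_a+\psi(z),\qquad
 \psi(z):=\sum_{a'\neq a}c_{a'}\frac{z-a}{z-a'}.
\]
The zeros $b\in\Omega_a$ are the solutions of $\psi(b)=-c_a$,
and they satisfy $\delta(b)^2|\omega'(b)|=|b-a|\,|\psi'(b)|$.
We first integrate over $c_a$.
Its density is at most $1/\pi$, and the Jacobian of $\psi$ is $|\psi'|^2$.
By the change of variables $c_a=-\psi(z)$, the contribution of $\Omega_a$ is at most
\[
 \frac1\pi\,\EE\int_{\Omega_a}\frac{|\psi'(z)|}{|z-a|}\dvol
 \leq\frac1\pi\sum_{a'\neq a}
 \int_{|z-a|\leq|z-a'|}\frac{|a-a'|}{|z-a|\,|z-a'|^2}\dvol.
\]
The last integral converges, and it is invariant under affine changes of the coordinate.
So it is an absolute constant. It remains to sum over $a$.
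\hfill\qed

\subsection{The proof of Proposition \ref{prop;system}}

Let $\omega_j=\sum_ac_{j,a}/(z-a)$ $(j=1,\ldots,r-1)$ be independent copies of $\omega$.
Almost surely, no two of them have a common zero.
For a solution $y$ of (\ref{eq;scalar}), put
\[
 y_j:=\frac{y^{(j-1)}}{(2\Lambda)^{j-1}\omega_1\cdots\omega_{j-1}}
 \qquad(j=1,\ldots,r).
\]
This rational gauge transformation does not change the monodromy.
The new system $y'=Ay$ is
\[
 y_j'=2\Lambda\omega_j\,y_{j+1}-\sum_{i<j}\frac{\omega_i'}{\omega_i}\,y_j\quad(j<r),
 \qquad
 y_r'=-\sum_{k=1}^rf_k\,y_{r-k+1}-\sum_{i<r}\frac{\omega_i'}{\omega_i}\,y_r,
\]
where
\[
 f_k:=\frac{p_k}{(2\Lambda)^{k-1}\omega_{r-k+1}\cdots\omega_{r-1}}.
\]
The function $p_k$ has poles of order at most $k$ on $P$, and it is $O(z^{-k})$ at infinity.
Hence, almost surely, every entry of $A$ has only simple poles and is $O(z^{-1})$ at infinity.
So the system is Fuchsian. It has at most $N+(r-1)(N-1)\leq rN$ poles.

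Let us estimate $\EE\,\nu(A)$.
The diagonal matrix formed by the terms $\omega_i'/\omega_i$ contributes at most $2rN$.
The terms $2\Lambda\omega_j$ contribute at most $2\Lambda rN$ in expectation.
Put $\vartheta:=\sqrt\pi/2<1$.
At a point $a\in P$, the residue of $f_k$ has absolute value at most
$2^{1-k}\Lambda\prod_{j=r-k+1}^{r-1}|c_{j,a}|^{-1}$,
whose expectation is $\Lambda\vartheta^{k-1}$.
At a zero $b$ of one factor $\omega_j$ of the denominator, it has absolute value at most
\[
 \frac{2^{1-k}\Lambda}{\delta(b)^k\,|\omega_j'(b)|}\prod_{i\neq j}|\omega_i(b)|^{-1},
\]
where the product runs over the other $k-2$ factors.
We integrate over these factors by (\ref{eq;inverse}), and then use Lemma \ref{lem;zeros}.
Thus the expected sum of the absolute values of all residues of $f_k$
is at most $C\Lambda k\vartheta^{k-1}N^2$.
The series $\sum_k k\vartheta^{k-1}$ converges.
Therefore $\EE\,\nu(A)\leq C\Lambda N(N+r)$,
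and some choice of the $c_{j,a}$ has the desired properties.
\hfill\qed

\subsection{The end of the proof of Theorem \ref{thm;main}}

The first claim is Lemma \ref{lem;lower}. Let us show the second one.

If $\Sigma=\{a\}$, the circles around $a$ have $\ell=2\pi$.
So the eigenvalues $\lambda$ of the monodromy $M$ satisfy
$\bigl|\log|\lambda|\bigr|\leq2\pi\tau(L)$.
We can write $M=\exp(2\pi\sqrt{-1}B)$,
where the eigenvalues of $B$ have absolute value at most $1+\tau(L)$.
After a conjugation, $\|B\|\leq2+\tau(L)$, and we take $A=B/(z-a)$.

If $n\geq2$, we apply Proposition \ref{prop;system}
to the equation of Theorem \ref{thm;scalar}.
We have $N\leq4r^2n$ and $\Lambda=Cr^4nT$.
We obtain a system with at most $4r^3n$ poles and
\[
 \nu(A)\leq Cr^8n^3\bigl(1+\tau(L)+\log r\bigr)\leq Cr^9n^3\bigl(1+\tau(L)\bigr).
\]
\hfill\qed

\section{An application}\label{section;application}

The first claim of Theorem \ref{thm;RH} follows at once
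from Theorem \ref{thm;main} and Lemma \ref{lem;cuts}.
We prove the second claim.

\subsection{The example}

Take real numbers $\sigma_1,\ldots,\sigma_r$ such that
$1,\sigma_1-\sigma_r,\ldots,\sigma_{r-1}-\sigma_r$ are linearly independent over $\QQ$.
Take unitary matrices $U_1,\ldots,U_n$, each with the eigenvalues $\exp(2\pi\sqrt{-1}\sigma_i)$,
such that every pair $(U_{j-1},U_j)$ is irreducible.
For example, a diagonal matrix and a general unitary conjugate of it can be used alternately.
Define $M_j$ by $U_j=M_j\cdots M_1$.

Put $a_1:=0$ and $a_j:=t^{n-j}$ for $2\leq j\leq n$.
A system which realizes $L(M_1,\ldots,M_n)$ has a fundamental matrix $Y$,
single valued on the upper half plane minus the poles, with the following property.
Its continuation along a counterclockwise circle centered at $0$,
which encloses exactly $a_1,\ldots,a_j$ among the points of $\Sigma$, is $YU_j$.

Suppose that the claim is false.
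Then there are a sequence $t\to0$ and systems $y'=Ay$ with fewer than $(r-1)(n-2)$
additional poles, whose residual norms are bounded.
In the following, `bounded' means bounded along this sequence.
We pass to subsequences freely.

The number of the poles is bounded.
So there is a ray from $0$ in the upper half plane whose angle with every non-zero pole
is bounded below.
We have $\|A(z)\|\leq C_1/|z|$ on this ray.
We call a circle $|z|=\rho$ {\em good} if $\bigl|\log(\rho/|b|)\bigr|\geq1$
for all non-zero poles $b$.
The same estimate holds on the good circles.

\subsection{At the ends of the annuli}

For $2\leq j\leq n$, let $z_j$ be the point of the ray with $|z_j|=a_j$.

\begin{lem}\label{lem;condition}
The numbers $\|Y(z_j)\|\cdot\|Y(z_j)^{-1}\|$ are bounded.
\end{lem}
\pf
There are good circles inside and outside $|z|=a_j$,
whose radii differ from $a_j$ by bounded factors.
Go from $z_j$ along the ray to one of them, turn around it, and come back.
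By Gronwall's inequality,
$Y(z_j)U_{j-1}Y(z_j)^{-1}$ and $Y(z_j)U_jY(z_j)^{-1}$ are bounded.
By Burnside's theorem, $U_{j-1}$ and $U_j$ generate the matrix algebra.
Hence the conjugation by $Y(z_j)$ is a bounded operator on this algebra.
Its norm is the number in question.
\hfill\qed

\subsection{Along an annulus}

One of the $n-2$ annuli $a_j<|z|<a_{j+1}$ $(2\leq j\leq n-1)$
contains at most $r-2$ poles.
We may assume that $j$ is independent of $t$.
Let $(e_i)$ be an orthonormal eigenbasis of $U_j$, and put $y_i:=Ye_i/\|Y(z_j)\|$.
Then $(z/a_j)^{-\sigma_i}y_i$ is single valued on the annulus.
Put $H:=\log(1/t)$.
We parametrize the radii by $|z|=a_je^{Hx}$ $(0\leq x\leq1)$,
and consider $H^{-1}\log|y_i|$ on the ray as a function of $x$.

These functions have bounded Lipschitz constants.
By Lemma \ref{lem;condition}, we may assume that they converge uniformly
to functions $\phi_i$ with
\begin{equation}\label{eq;endpoints}
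 \phi_1(0)=\cdots=\phi_r(0)=0,\qquad \phi_1(1)=\cdots=\phi_r(1).
\end{equation}
We may also assume that the parameters $x$ of the poles in the annulus converge.
Their limits divide $(0,1)$ into open intervals $I_1,\ldots,I_q$ with $q\leq r-1$.

\begin{lem}\label{lem;slopes}
On each $I_p$, the function $\phi_i$ is affine, and its slope lies in $\sigma_i+\mathbb Z$.
\end{lem}
\pf
We work on a compact subinterval of $I_p$.
For small $t$, all the corresponding circles are good,
so that $|y_i|$ and $|\det Y|$ vary by bounded factors on each of them.
Take the Laurent expansion $(z/a_j)^{-\sigma_i}y_i=\sum_kb_k(z/a_j)^k$.
Let $\Phi(x)$ be $H^{-1}$ times the logarithm of the maximum of its norm on the circle.
Then $\Phi(x)$ converges uniformly to $\phi_i(x)-\sigma_ix$.
The function
\[
 \Psi(x):=\max_k\bigl(H^{-1}\log|b_k|+kx\bigr)
\]
is convex and piecewise linear, with integer slopes.
By Cauchy's estimate and the summation of a geometric series,
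\[
 \Psi(x)\leq\Phi(x)\leq\max\bigl\{\Psi(x-H^{-1}),\Psi(x+H^{-1})\bigr\}+C/H.
\]
Hence the convex functions $\Psi$ are locally bounded, and so locally uniformly Lipschitz.
They have the same limit as $\Phi$.
It follows that $\phi_i(x)-\sigma_ix$ is convex,
and that its derivative is an integer wherever it exists.

On a good circle, the monodromy $YU_jY^{-1}$ is bounded.
Its eigenvalues are fixed and distinct, and so its spectral projections are bounded.
The $y_i$ are its eigenvectors.
Therefore $\sum_i\log|y_i|-\log|\det(y_1,\ldots,y_r)|$ is bounded.
The last logarithm is harmonic, so its mean over the circles is affine in $x$.
Thus $\sum_i\phi_i$ is affine.
Since each $\phi_i$ is convex, each $\phi_i$ is affine.
\hfill\qed

\subsection{The end of the proof of Theorem \ref{thm;RH}}

Let $\sigma_i+k_{p,i}$ be the slope of $\phi_i$ on $I_p$,
and let $|I_p|$ be the length of $I_p$.
From (\ref{eq;endpoints}), we obtain
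\[
 \sigma_r-\sigma_i=\sum_{p=1}^q|I_p|\cdot(k_{p,i}-k_{p,r})
 \qquad(i=1,\ldots,r-1).
\]
So the point $(\sigma_r-\sigma_i)_{i<r}\in\RR^{r-1}$
lies in the convex hull of at most $r-1$ integer points.
Such points lie on an affine hyperplane defined over $\QQ$.
This contradicts the choice of the $\sigma_i$.
\hfill\qed

\begin{rem}
One may prefer to require that the monodromy at $\infty$ is trivial.
In the first claim of Theorem {\rm\ref{thm;RH}}, the point $\infty$ is then
at most one more apparent singularity, whose residue has norm at most $\nu(A)$.
In the second claim, we add the point $a_{n+1}=t^{-1}$ with the matrix $M_{n+1}=U_n^{-1}$,
and the same proof shows that $(r-1)(n-2)$ additional poles are needed.
\hfill\qed
\end{rem}

\end{document}
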